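\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\partial}
\newcommand{\indx}{\operatorname{ind}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title[A sharper adjunction inequality]
{A sharper adjunction inequality for real algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How can two real algebraic curves of given degrees be placed in $\R P^2$?
For curves of type I, this part of Hilbert's 16th problem is constrained by
Rokhlin's formula \cite{R} and by an inequality which Mikhalkin \cite{M1}
deduced from the Thom conjecture. That inequality has two error terms, one
caused by nested ovals and one by real intersection points.

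We reduce the first term by showing that different levels of a nest cancel.
In a second inequality only the intersection points of index zero are counted.
A third inequality, proved without gauge theory, needs no parity assumption
and has an error term that ignores the ovals outside a chosen region.
Finally, we construct curves of all degrees $m>n$ of equal parity for which
the first two inequalities are equalities. They show that the term caused by
nests cannot be omitted.
\end{abstract}
\maketitle

\section{Statement of the theorems}

Let $A$ and $B$ be non-singular real plane curves of degrees $m>n\ge1$, with
$\C A$ transverse to $\C B$. We assume that both are {\em of type I}: the real
parts cut $\C A$ and $\C B$ into halves $A_\pm$ and $B_\pm$. Orient $\R A$ and
$\R B$ as the boundaries of $A_+$ and $B_+$. Call the points of $\R A\cap\R B$
{\em crossings}. Let $d$ be their number, and let $C$ be obtained from
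$\R A\cup\R B$ by smoothing them in agreement with the orientations.

Lift $\R A$ to the oriented sphere $S^2$. On its complement there is a unique
odd locally constant function $\indx_A$ which grows by $1$ when the curve is
crossed from right to left. Its values lie in $\frac m2+\Z$. Put
$\indx=\indx_A+\indx_B$. Then $|\indx|$ is a function on $\R P^2-C$. For such a
function $\phi$ write $\int\phi\,d\chi=\sum\phi(D)\chi(D)$, the sum over the
components $D$ of $\R P^2-C$. Rokhlin's formula for nodal curves
(\cite{R}, \cite{V1}, \cite[Theorem 3.3]{IMR}) reads
\begin{equation}\label{rokh}
\int\indx^2d\chi=\frac{(m+n)^2}{4}-2N,
\end{equation}
where $N$ is the number of non-real points of $A_+\cap B_-$.

Except in Theorem \ref{local}, we assume that $m\equiv n\pmod 2$. We also
assume that the curves are {\em linked}: some component of
$\R P^2-(\R A\cup\R B)$ with $|\indx|=1$ borders on $\{\indx=0\}$ along both of
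them. (See Remark \ref{provisos} for the other pairs.)

A {\em sheet of level} $s\ge1$ is a component of the closure of
$\{|\indx|\ge s\}\subset\R P^2-C$. It is an oriented surface bounded by a part
of $C$. Two sheets are nested or disjoint, and $\int|\indx|d\chi$ is the sum of
the Euler characteristics of all sheets. The {\em level of a crossing} is the
value of $|\indx|$ on the two quadrants joined by the smoothing.

A crossing of level $s>0$ contributes a boundary arc to one sheet of level
$s+1$ and to one of level $s$. Choose a sign at each such crossing, and add
$\pm\frac12$ to the Euler characteristic of the first sheet and $\mp\frac12$ to
that of the second. Denote the result by $\chi'$. All statements below hold for
every choice of the signs. Write $x_-=\max(-x,0)$ and
$$\Xi=\sum_G\ \sum_{H\subseteq G}\chi'(H)_-,$$
where $G$ and $H$ run over the sheets of level at least $2$. Thus a sheet of
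level $s$ has weight $s-1$. Mikhalkin's inequality is
\begin{equation}\label{mikh}
\int|\indx|d\chi\le\frac{(m+n)^2}{4}-3n+d+2\Xi .
\end{equation}
See \cite[\S4.4]{DK} for disjoint curves on other surfaces.

Our first theorem takes the negative part after the inner summation. For a
sheet $G$ of level $s\ge2$ put
$$\Sigma(G)=\sum_{H\subseteq G}\chi'(H),\qquad
\xi(G)=\begin{cases}\Sigma(G)_-&\text{if }s=2,\\
\max\{\Sigma(G)_-,\chi'(G)_-\}&\text{if }s\ge3,\end{cases}$$
and let $\Xi_0=\sum_G\xi(G)$. Term by term, $\Xi_0\le\Xi$.

\begin{thm}\label{main}
$$\int|\indx|d\chi\le\frac{(m+n)^2}{4}-3n+d+2\Xi_0 .$$
\end{thm}

If all $\Sigma(G)$ are non-negative, the weight $s-1$ drops to $1$, and to $0$
for $s=2$. For example, let $d=0$ and let the sheets above level $1$ be $p$
pairs of pants of level $2$, each carrying one disk of level $3$. For
$\int|\indx|d\chi-\frac{(m+n)^2}4$, formula \eqref{rokh} gives the bound $-2p$
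and \eqref{mikh} gives $2p-3n$. Theorem \ref{main} gives $-3n$, which beats
both when $0<p<\frac{3n}2$.

Next, let $d_0$ be the number of crossings of level $0$. For a component $D$ of
$\R P^2-(\R A\cup\R B)$ let $e(D)$ be the number of corners at which the
orientation of $\dd D$ is reversed. Put
$$\Theta=\sum_D\binom{|\indx(D)|}{2}\Bigl(\chi(D)-\frac{e(D)}2\Bigr)_- .$$

\begin{thm}\label{cross}
$$\int|\indx|d\chi\le\frac{(m+n)^2}{4}-3n+d_0+2\Theta .$$
\end{thm}

If $|\indx|\le2$, then $\Theta=\sum\chi(G)_-$ over the sheets of level $2$. In
this case $d_0+2\Theta\le d+2\Xi$, and the crossings of level $1$ cost nothing.

For the third theorem $m>n$ may have either parity. Suppose that
$R\subset\R P^2$ is a compact oriented surface whose oriented boundary is the
disjoint union of $\R B$ and a non-empty collection $A'$ of ovals of $\R A$.
Suppose also that each component of $R$ meets $\R B$. The rest of $\R A$ may
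enter $R$ and cross $\R B$. The orientation selects a lift of each component
of $R$ to $S^2$. On its interior put $u=\indx_A-\min\indx_A$. Let $\pi$ be the
total number of disks among the components of the closures of $\{u\ge s\}$,
$s=0,1,2,\dots$

\begin{thm}\label{local}
$$\int\indx^2d\chi\le\frac{(m+n)^2}{4}-3n+2\pi .$$
\end{thm}

By \eqref{rokh}, this theorem and \eqref{mikh} are both lower bounds for $N$.
When $d=0$, \eqref{mikh} says that $N\ge\frac{3n}2-\sum(s-1)$, the sum over all
disk sheets in $\R P^2$, with $s$ the level. Theorem \ref{local} says that
$N\ge\frac{3n}2-\pi$. It counts only the disks in $R$, each of them once.

One would like to have \eqref{mikh} with no term $\Xi$ at all. This is
impossible.

\begin{thm}\label{sharp}
There is a function $t_0(l)=l^2/96+O(l)$, $t_0\ge0$, with the following
property. For all $m>n\ge1$ of equal parity and every integer
$0\le t\le t_0(m-n)$ there are linked curves $A$, $B$ with
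$$d=d_0=3n,\qquad\Xi=\Xi_0=\Theta=t,\qquad
\int|\indx|d\chi=\frac{(m+n)^2}4+2t .$$
\end{thm}

So in Theorems \ref{main} and \ref{cross} the constant $3n$ is optimal for
every pair of degrees, and the factor $2$ cannot be decreased.

\begin{rmk}\label{provisos}
The statement in the arXiv version of \cite{M1} has $\Xi$ in place of $2\Xi$,
and allows unlinked curves and $m=n$. The proof there gives \eqref{mikh}, and
Theorem \ref{sharp} shows that the factor $2$ is needed. Theorems \ref{main}
and \ref{cross} hold for the excluded pairs if one adds $2$ to the bound for
unlinked curves and $2$ for $m=n$. Some correction is necessary: a quartic with
four ovals and a small conic outside them give $5$ on the left of \eqref{mikh}
and $3$ on the right.
\end{rmk}

\begin{rmk}
We do not know whether $\chi'(G)_-$ can be dropped from $\xi(G)$ for $s\ge3$,
nor when the disk components of $R$ itself can be dropped from $\pi$.
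Theorem \ref{main} always implies \eqref{mikh}, while Theorems \ref{cross} and
\ref{local} are stronger than \eqref{mikh} for some arrangements and weaker for
others.
\end{rmk}

\section{Proof of Theorems 1 and 2}

As in \cite{M1}, we close up $A_+\cup B_-$ near $\R P^2$ and apply the Thom
conjecture. What is new is the way of closing up.

Let $F$ be a closed connected oriented surface, generically immersed in a
blow-up of $\C P^2$, with $\delta$ positive double points. Suppose that its
degree is $j>0$ and that its multiplicities along the exceptional curves are
$0$ or $\pm1$. Then
\begin{equation}\label{thom}
\chi(F)-2\delta\le3j-j^2 .
\end{equation}
Indeed, smooth the positive double points and blow up the negative ones, which
gives multiplicity $0$. Up to reflections in exceptional classes, the resulting
embedded surface is homologous to the proper transform of a smooth curve of
degree $j$. Such a curve minimizes the genus in its class \cite{KM},
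\cite{OS}. For Remark \ref{provisos}, note that two components can be joined by
a tube, and that $\chi(F)-2\delta\le2$ when $j=0$.

\subsection*{The outer part}
Identify a small neighborhood $U$ of $\R P^2$ with the unit disk bundle of
$T\R P^2$. We do it so that $A_+\cap U$ and $B_-\cap U$ consist of the
non-negative multiples of $\tau_A$ and $-\tau_B$, where $\tau_A,\tau_B$ are the
oriented unit tangent fields. If $z$ is a complex coordinate on a piece of
$\R P^2$ and $w$ is the {\em conjugate} of the fiber coordinate, then $(z,w)$
defines the complex orientation of $U$. Hence a zero of a vector field of index
$-1$ (a {\em saddle}) is a positive intersection of its graph with the zero
section. A zero of index $+1$ (a {\em peak}) is a negative one.

Let $F_0$ be the part of $A_+\cup B_-$ outside $U$, with the orientation of
$B_-$ reversed. All its double points are negative. The conic
$x_0^2+x_1^2+x_2^2=0$ misses $U$ and meets $A_+$ and $B_-$ in $m$ and $n$
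points. So every closed surface obtained by filling $F_0$ inside $U$ has degree
$j=\frac{m-n}2$. Also $\chi(F_0)=\frac{3m-m^2}2+\frac{3n-n^2}2$. Therefore
\eqref{thom} becomes
\begin{equation}\label{goal}
\chi(F)-\chi(F_0)-2\delta\le\frac{(m+n)^2}4-3n .
\end{equation}

Near a crossing, take coordinates $(z,\theta)$ on $\dd U$ in which $\dd F_0$
consists of the lines $\R\times\{0\}$ and $i\R\times\{\frac\pi2\}$. Consider
the band
$$\{(\rho e^{i\varphi},\theta(\varphi))\ :\ |\rho|\le\rho_0,\
0\le\varphi\le\tfrac\pi2\},\qquad
\theta(\varphi)=\varphi\ \text{ or }\ -3\varphi .$$
Attaching it to $F_0$ lowers $\chi$ by $1$ and performs the oriented smoothing
of the crossing. After doing this at all crossings, the boundary is the graph
of a unit vector field $\tau$ along $C$. On the two new arcs $\tau$ makes
opposite half-turns relative to the tangent of $C$, and both half-turns are
reversed if the other band is used. So we may choose the bands so that every
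extension of $\tau$ to a sheet $G$ of level at least $2$ has total index
$\chi'(G)$.

\subsection*{Theorem \ref{main}}
On each sheet $G$ of level at least $2$ extend $\tau$ to a field $v_G$ with
exactly $|\chi'(G)|$ non-degenerate zeros. Their positions may be prescribed.
Take $0=\epsilon_1\ll\epsilon_2\ll\epsilon_3\ll\dots\ll1$. For each sheet $G$ of
level $s$, attach the graph of $\epsilon_sv_G$ (the zero section if $s=1$)
together with the annuli $\{\lambda\tau:\epsilon_s\le\lambda\le1\}$ over
$\dd G$. The resulting surface $F$ is connected because the curves are linked.
A zero on a sheet of level $s$ gives one double point with each of the $s-1$
lower sheets, and there are no other double points in $U$. Thus
$$\chi(F)-\chi(F_0)=\int|\indx|d\chi-d,\qquad\delta=\Xi ,$$
and \eqref{goal} gives \eqref{mikh}.

We now pair saddles with peaks. Go through the sheets of level at least $2$,
starting from the highest level. At a sheet $G$ of level $s$, form as many new
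pairs as possible of each of the following kinds, in this order:
\begin{enumerate}
\item[(a)] a saddle and a peak, both on sheets properly contained in $G$;
\item[(b)] a peak of $v_G$ and a saddle on a sheet $H\subsetneq G$;
\item[(c)] if $s=2$, a saddle of $v_G$ and a peak on a sheet $H\subsetneq G$.
\end{enumerate}
After (a), the unpaired zeros on the sheets $H\subsetneq G$ all have the same
index, and their total index is $I=\Sigma(G)-\chi'(G)$. So after the whole step
the number of unpaired saddles on the sheets $H\subseteq G$ is $\chi'(G)_-$ if
$s\ge3$ and $\chi'(G)<0<I$, and is $\Sigma(G)_-$ otherwise. This number is
$\xi(G)$. A saddle paired at level $s$ is missing from this count for exactly
$s-1$ of the sheets which count it in $\Xi$. Hence
$$\Xi-\Xi_0=\sum_{\text{pairs}}(s-1).$$
It remains to increase $\chi(F)-2\delta$ by $2(s-1)$ for each pair. Put the two
zeros of each pair of kind (b) or (c) at a common point $z=0$, with local
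models $z$ and $\bar z$. Otherwise put the zeros at distinct points off $C$.

(a) Join the two zeros by an arc in the interior of $G$ which avoids all other
zeros. Choose $r$ with $\epsilon_s\ll r\ll\epsilon_{s+1}$, using different
radii for different pairs. Near each of the two zeros remove the disk $|w|<r$
from the corresponding graph. Join the two boundary circles by an annulus in
the circle bundle $|w|=r$ over a thin neighborhood of the arc.

Over this neighborhood the sheets of level at most $s$ lie in $|w|<r$. The
higher sheets and their boundary annuli lie in $|w|>r$, except for the two
closed disks. So no double point is created. The result is oriented because the
indices are opposite. We have lowered $\chi$ by $2$ and $\delta$ by $s$.

(b) Let $h$ be the level of $H$. The two graphs are $w=\epsilon_s\bar z$ and
$w=\epsilon_hz$. Choose $\epsilon_{s-1}\ll r\ll\epsilon_s$ and replace their
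parts in $|w|<r$ by the annulus
$$|w|=r,\qquad z=\lambda w/\epsilon_h+(1-\lambda)\bar w/\epsilon_s,\qquad
0\le\lambda\le1 .$$
This removes the positive intersections of $H$ with $G$ and with the $s-1$
lower sheets. Again $\chi$ drops by $2$ and $\delta$ by $s$.

(c) Exactly three branches pass through the origin: $w=0$, $w=\epsilon_2z$ and
$z=\bar w/\epsilon_h$. Multiply the right side of the last equation by a
cut-off function, so that it becomes $z=0$ near the origin. No new
intersection appears, since $\epsilon_h>\epsilon_2$. We get three complex
lines, of which the third is oriented oppositely to the other two. Blowing up
the origin separates them and gives multiplicity $\pm1$. The Euler
characteristic is unchanged and $\delta$ drops by $1$.

Now \eqref{goal} gives Theorem \ref{main}. \qed

\subsection*{Theorem \ref{cross}}
This time attach bands only at the crossings of level $0$. For
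$i\in\frac{m+1}2+\Z$ let $G_i\subset S^2$ be the closure of
$$\{-\indx_B<i<\indx_A\}.$$
A point with $\indx=s>0$ lies in exactly $s$ of the sets $G_i$, and each arc of
$\R A\cup\R B$ has exactly one lift that bounds one of them. The $G_i$ have
corners only at crossings of level $0$, and we round these as in $C$. At any
other crossing the two branches bound different $G_i$. By additivity,
$\sum\chi(G_i)=\int|\indx|d\chi$.

Choose a vector field $v$ on $S^2$ which is transverse to both curves and
points to their left. By the Poincar\'e--Bendixson index formula its total
index in a region $D$ is $\chi(D)-e(D)/2$. We may assume that its zeros are
non-degenerate and that all zeros in one region have the same index.

For small $\epsilon$ attach the graph of $\epsilon iv$ over $G_i$, projected to
$T\R P^2$. Over $\dd G_i$ join it to the corresponding part of the outer
boundary by straight segments in the fibers. Near a crossing of level $0$ each
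fiber meets at most one graph, so no double point arises there. Elsewhere the
graphs lie in the line $\R v$, which the segments leave at once. At a crossing
of positive level $\tau_A$ and $-\tau_B$ lie on opposite sides of $\R v$, so
the two segments are disjoint.

Thus the only singular points in $U$ are the zeros of $v$. A zero with
$\indx=s$ splits under perturbation into $\binom s2$ double points, which are
positive exactly for a saddle. We obtain a connected surface with
$$\chi(F)-\chi(F_0)=\int|\indx|d\chi-d_0,\qquad\delta=\Theta ,$$
and \eqref{goal} applies. \qed

\section{Proof of Theorem 3}

We push $\R B$ into $R$ by a pencil of curves until it touches $A'$. Following
complex orientations along a pencil is an idea of Fiedler \cite{F}. Monotone
deformations which keep the acquired nodes belong to the Hilbert--Rohn--Gudkov
method (see \cite{OSh}). Note that $n$ is even, since $\R B$ is two-sided.

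\begin{lem}\label{pos}
Let $\mathcal L$ be a real line bundle of degree greater than $2\gamma-2$ on a
smooth connected real curve $X$ of genus $\gamma$. If the real part of
$\mathcal L$ is oriented over $\R X$, then $\mathcal L$ has a real section
which is positive on $\R X$.
\end{lem}

\begin{proof}
Fix a positive trivialization over $\R X$. If there is no such section, then
$0$ lies in the convex hull of the evaluation functionals. So
$\sum c_ih(p_i)=0$ for all sections $h$, with some $p_i\in\R X$ and $c_i>0$. By
Serre duality, $K_X\otimes\mathcal L^{-1}$ has a real meromorphic section whose
poles are the $p_i$, all simple, with residues $c_i$. On each component of
$\R X$ this section vanishes between any pole and the next one. Hence
$2\gamma-2-\deg\mathcal L\ge0$, a contradiction.
\end{proof}

Let $B'$ be an irreducible curve of degree $n$ whose singular points are nodes
$q_1,\dots,q_r$, where $2r<3n$. Let $Y$ be the blow-up of the plane at the
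$q_i$, and let $V$ be the space of forms of degree $n$ singular at them. The
normal bundle $\mathcal N$ of $B'$ in $Y$ has degree
$2\gamma-2+3n-2r\ge2\gamma$, where $\gamma$ is the genus. So it is non-special
and has no base points.

Since $H^1(\mathcal O_Y)=0$, the map $V\to H^0(\mathcal N)$ is onto. Therefore
$|B'|$ has no base points on $Y$, and $V$ has codimension $3r$. In particular
$B'$ can follow any small motion of the $q_i$. Call a member of $V$ {\em good}
if its only singularities are nodes at the $q_i$.

\begin{lem}\label{walls}
Let the $q_i$ be very general. Outside a subvariety of codimension at least
$2$, each member of $V$ is good, or is nodal with $r+1$ nodes, or has an
ordinary cusp at some $q_i$.
\end{lem}

\begin{proof}
Suppose that a member of a general pencil in $V$ has a multiple component $E$,
of degree $c$ and with multiplicities $\mu_i$ at the $q_i$. On $Y$ all members
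are smooth at the base points of the pencil, so $E\cdot B'=0$. This means that
$2\sum\mu_i=nc$. Then $(K_Y+E)\cdot B'<0$, so the arithmetic genus
$h^0(K_Y+E)$ of $E$ vanishes, and $E^2=(3-\frac n2)c-2$.

For $n\ge6$ this is impossible, because a very general blow-up of the plane has
no rational curve of square less than $-1$ \cite{dF}. For $n=2$ we have $r=0$,
so $E$ does not exist. For $n=4$ we have $r\le3$, and by B\'ezout's theorem $E$
is a line through two nodes. The members of $V$ containing this line twice have
codimension $3$. So in all cases the non-reduced members have codimension at
least $2$.

As the $q_i$ vary, a hypersurface of reduced members of $V$ sweeps out a family
of plane curves of codimension at most $r+1$. By Zariski's theorem \cite{Z},
\cite{H}, a family of reduced plane curves with total delta invariant $k$ has
codimension at least $k$, with equality only if its general member is nodal.
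So the general member of our hypersurface either has $r+1$ nodes, or is
singular only at the $q_i$ with delta invariant $1$ at each.
\end{proof}

\subsection*{Admissible curves}
Call a non-singular curve $B'$ of type I and degree $n$ {\em admissible} if
$\R B'$ is the inner boundary of a collar of $\R B$ in $R$ and its complex
orientation is parallel to that of $\R B$. Such curves exist by
Lemma \ref{pos}. Also call admissible an irreducible curve with real part in
the interior of $R$, whose singularities are $r$ solitary nodes, and which
becomes admissible when the nodes are perturbed into small ovals. The nodes
then lie in distinct disk components of $R$.

Let $R'$ be the closed surface that remains of $R$ after deleting the collars
and these $r$ disks. Let $N(B')$ count the non-real points of $A_+\cap B'_-$
with multiplicities. It does not decrease under small perturbations. We claim
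that
\begin{equation}\label{budget}
N(B')+r\le N+\pi .
\end{equation}
The number $r$ is at most the contribution of $s=0$ to $\pi$. To bound $N(B')$
we may assume that $B'$ is non-singular and transverse to $\C A$. Replacing $B$
by $B'$ lowers $\indx$ by $1$ on the collars. So it lowers $\indx^2$ there by
$2u$ plus a locally constant function. The collars have Euler characteristic
$0$, and \eqref{rokh} gives
$$N(B')-N=\sum_G\bigl(\chi(G)-\chi(G\cap R')\bigr),$$
where $G$ runs over the components of the closures of $\{u\ge s\}$, $s\ge1$.

A $2$-chain in $G$ with boundary in $R'$ has multiplicity zero on the collars.
Hence $H_1(G\cap R')\to H_1(G)$ is injective. So a summand is positive only if
$G$ is a disk disjoint from $R'$, and then it equals $1$. This proves
\eqref{budget}.

Choose an admissible curve $B'=\{g=0\}$ with $r$ maximal and, among these, with
$N(B')$ maximal. By \eqref{rokh} and \eqref{budget}, it suffices to refute the
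assumption
$$2N(B')+2r\le3n-2 .$$

\subsection*{The pencil}
After a perturbation the nodes are very general and $B'$ is transverse to
$\C A$. Let $Z$ consist of the $N(B')$ points and their conjugates. On each
component of $R'$ let $\sigma$ be the sign of $g$ in its interior. The bundle
$\mathcal N(-Z)$ has degree at least $2\gamma$, so it has no base points. By
Lemma \ref{pos} there is a real $h\in V$ with $\sigma h>0$ on the ovals of $B'$
and with a simple zero on $B'$ at each point of $Z$.

Let $\mathcal K$ be the open convex set of real forms $p\in V$ such that
$\sigma p<0$ on the ovals of $B'$ and $\sigma p>0$ on $A'$. Put $g_t=-h-tg$.
For $t_0\ll0$ the form $g_{t_0}$ lies in $\mathcal K$, is good, and defines an
admissible curve with ovals in $R'$. For $t\gg0$ we have
$g_t\notin\mathcal K$. Let $g_{t_1}\in\dd\mathcal K$ be the exit point.

Follow a generic path in $\mathcal K$ starting at $g_{t_0}$. As long as the
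forms are good, the curves are admissible and their ovals stay in $R'$. By
Lemma \ref{walls}, the first form that is not good would show one of four
events.
\begin{enumerate}
\item A cusp appears at some $q_i$. Its real branch would be a limit of real
points of the earlier curves. This is impossible because $q_i\notin R'$.
\item A solitary node appears away from the ovals. Just before, a conjugation
invariant annulus without real points would join the two halves of the curve.
\item Two real branches meet in a node. The halves of the local model
$xy=\epsilon$ are $\pm\im x>0$, so the branches would be parallel. But they are
oriented as the boundary of a subsurface of $R$, hence antiparallel.
\item An oval shrinks to a point. The limit has an oval and only solitary
nodes, so it is irreducible. It is admissible with $r+1$ nodes, contrary to the
choice of $r$.
\end{enumerate}
Thus, outside a set of codimension at least $2$, all forms in $\mathcal K$ are
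good and admissible. The same argument shows that a generic form in
$\dd\mathcal K$ is non-singular at its zeros on $A'$. Here event (4) cannot
happen at a point of $A'$, since an oval in a non-disk component of $R$ is not
contractible in $R$.

Each curve $\{g_t=0\}$ is smooth at each point $z\in Z\cap A_+$, and it does
not contain $\C A$ because $m>n$. Let $\mathcal V$ be a thin convex
neighborhood of the segment $[g_{t_0},g_{t_1}]$. Every curve in $\mathcal V$
meets a fixed small ball around $z$ in a disk which intersects $A_+$. The good
forms in $\mathcal V\cap\mathcal K$ make up a connected set. So for all of them
this disk lies in the negative half, as it does for $g_{t_0}$.

Take a generic $p\in\dd\mathcal K$ near $g_{t_1}$. The curve $\{p=0\}$ is
smooth and tangent to $A'$ at some point $x$. Let $B''$ be defined by a good
form in $\mathcal K$ close to $p$. Then $\C B''$ meets $\C A$ near $x$ in
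non-real points, and one of them lies in $A_+$. Near $x$ both curves are graphs
over the common tangent line, and their real parts are antiparallel. So $A_+$
and $B''_-$ lie over the same half-plane, and this point belongs to $B''_-$.
Hence $N(B'')\ge N(B')+1$, a contradiction. \qed

\section{Proof of Theorem 4}

We use patchworking \cite{V2}, \cite{IV}. Call a real polynomial $f(x,y)$
{\em Harnack} if its chart, together with the signs of $f$, is that of the
primitive combinatorial patchwork with the signs $(-1)^{ij}$. A patchwork of
Harnack polynomials is Harnack. So is a polynomial $y^j(p_0(x)+yp_1(x))$ with
these signs if $p_0$ and $p_1$ have simple real roots: its curve is the graph
of a function with zeros and poles on opposite half-lines.

We need two facts from \cite[\S5]{M2}. On a Harnack curve the map
$\Log=(\log|x|,\log|y|)$ identifies only conjugate points, and it is critical
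exactly on the real part, which it maps onto the boundary of its image. Call
{\em positive} the half on which $\Log$ preserves orientation.

In the quadrant $(-1)^\alpha x>0$, $(-1)^\beta y>0$, the monomials with
$(i,j)\equiv(\beta+1,\alpha+1)\pmod2$ have the sign $-(-1)^{\alpha\beta}$. We
call them {\em black}. All the others have the opposite sign, and the real
curve cuts off one region for each black monomial. So the positive half orients
the curve as the boundary of $\{f>0\}$, for an orientation of the quadrant that
does not depend on $f$.

Let $A=\{f=0\}$ and $B=\{g=0\}$ be Harnack curves of degrees of equal parity,
and let $A_+$ and $B_-$ be their positive halves. In each quadrant
$\R A\cup\R B$ bounds the chain $\{f>0>g\}-\{g>0>f\}$. On three of the six
segments of the coordinate lines we have $fg>0$. Across each of the other three
the chains fit together, because the oriented curve $\R A$ passes through it.
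Hence $|\indx|$ equals $1$ where $fg<0$ and $0$ where $fg>0$. By \eqref{rokh},
the case $t=0$ reduces to finding such a pair with $N=0$ and $d=3n$.

\subsection*{The case $t=0$}
Put $l=m-n-1$, an odd number. Let $q(x)$ be a monic polynomial close to
$(x+1)^l$ with simple real roots. Then $q(x)-q(-x)$ has $l$ simple roots, and
exactly one of them is real. For small $\lambda>0$ the polynomials
\begin{gather*}
g=\sum_{i+j\le n}(-1)^{ij}\lambda^{i^2+ij+j^2}x^iy^j,\\
f_T=-x^ly\,g(-x,-y),\qquad
f_P=\sum_{j=0}^n\lambda^{j^2}y^{j+1}q\bigl((-1)^{j+1}x\bigr)
\end{gather*}
are Harnack. The last two agree on the common side of their Newton polygons.
Patchwork $f_T$ with $\mu^lf_P(x/\mu,y)$ for small $\mu>0$. This fills the rows
$1\le j\le n+1$ of the triangle $i+j\le m$.

Now add, with much smaller coefficients, a row $j=0$ with simple negative roots
and a combinatorial Harnack polynomial on the {\em upper triangle} $j\ge n+2$.
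The strips $0\le j\le1$ and $n+1\le j\le n+2$ serve as cells of this last
patchwork. We get a Harnack polynomial $f$ of degree $m$ close to $f_T$. Write
$B^*=\{g(-x,-y)=0\}$. The points of $\C A\cap\C B$ fall into three groups.

{\em Near $y=0$} there are $n$ simple real points.

{\em Near $\C B\cap\C B^*$.} The curves $B$ and $B^*$ do not meet on the axes.
They meet at infinity in $n$ real points. These intersections are transverse:
by the signs of the coefficients, the parts of $g$ of degrees $n$ and $n-1$
have no common root. At any other common point $z$, both $z$ and $-z$ lie on
$\C B$ and have the same image under $\Log$. So $-z=\bar z$, and $z$ is not
real. If $z$ lies in the positive half of $B^*$, then $\bar z\in B_-$, and so
$z\in B_+$. This group contributes $n$ to $d$ and nothing to $N$.

{\em Near $(0,c)$, where $g(0,c)=0$.} Put $x=\mu X$. As $\mu\to0$, the $l$
intersection points tend to the roots of $f_P(X,c)$. At $y=c$ two consecutive
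rows of $f_P$ dominate, so this polynomial is nearly proportional to
$q(X)-q(-X)$. Hence exactly one of the $l$ points is real.

These two rows define a graph over the $X$-line, which is glued at $X=\infty$
to $\C B^*$ at $(0,-c)$. Suppose that $B_-$ is given near $(0,c)$ by
$\kappa\im x>0$, where $\kappa=\pm1$. Then the positive half of $B^*$ near
$(0,-c)$ is given by $\kappa\im x<0$, and the same inequality describes $A_+$
on the graph. So these points do not contribute to $N$ either.

There are $n$ values of $c$. Therefore $d=3n$ and $N=0$. A small perturbation
makes $\C A$ and $\C B$ transverse.

\subsection*{The case $t>0$}
We modify the upper triangle by a form of the block with which Itenberg
disproved the Ragsdale conjecture (see \cite{IV}). Take the rhombus with
vertices $(\pm2,0)$, $(0,\pm3)$. Triangulate the inner rhombus with vertices
$(\pm1,0)$, $(0,\pm3)$ by its vertical diagonal and the segments from
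$(\pm1,0)$ to all lattice points of that diagonal. Join each of the four points
$(\pm1,\pm1)$ to the vertices of the remaining triangle that contains it. This
triangulation is primitive and convex.

Place $t$ translates of the rhombus in the interior of the upper triangle, one
in each of $t$ cells of a $6\times8$ grid, so that the points $(\pm1,\pm1)$ go
to the class $(0,n)$ modulo $2$. There is room for $(m-n)^2/96+O(m-n)$ of them.
Complete them to a convex primitive triangulation. In each rhombus reverse the
Harnack signs at all interior lattice points except $(0,\pm1)$.

Up to an overall sign, this applies $x\mapsto-x$ to the trinomials between the
two rhombi and $y\mapsto-y$ to those in the inner one. Both maps commute with
$\Log$. At an edge of either rhombus, the maps applied on its two sides differ
by a half-turn about the point where the two complex pieces are glued. So along
these edges, and only there, positive halves are glued to negative ones. Take
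the negative halves between the rhombi and the positive halves elsewhere. We
see that the new curve is of type I, and that $N$, $d$ and the orientation
outside the rhombi are unchanged.

The four quadrants change as follows, according to the parity class (in the
coordinates of the rhombus) that was black.
\begin{itemize}
\item Class $(1,1)$. The black vertices are now $(\pm1,0)$, $(0,0)$,
$(0,\pm2)$, and they span the graph $K_{2,3}$. Four empty ovals are replaced by
one oval enclosing two empty ones.
\item Class $(1,0)$. Two empty ovals are replaced by seven.
\item Class $(0,0)$. Five empty ovals are replaced by two.
\item Class $(0,1)$. Four empty ovals are replaced by one.
\end{itemize}
All this happens near $(0:1:0)$, where $g$ has the sign of $y^n$. So the
surrounding value of $|\indx|$ is $1$ in the first of these quadrants and $0$
in the other three.

Insert the rhombi one at a time. Apart from the new nest, each adds
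$4+5-3-3=3$ to both $\int\indx^2d\chi$ and $\int|\indx|d\chi$. By \eqref{rokh}
the nest must contribute $-3$ to the first integral. Its possible orientations
give $1$, $-3$, $5$ and $13$, and $-3$ occurs only when it bounds a pair of
pants with $|\indx|=2$. It then contributes $-1$ to the second integral. So
each rhombus adds $2$ to $\int|\indx|d\chi$ and $1$ to each of $\Xi$, $\Xi_0$
and $\Theta$. \qed

\section{Applications}

Mikhalkin \cite[Proposition 2]{M1} showed that an ellipse disjoint from a curve
of degree $2k$ with Harnack's arrangement of ovals, and lying in its non-empty
oval, encloses at most $k-2$ ovals. We extend this in two directions.

\begin{prop}\label{ell}
Let $A$ be a curve of type I and degree $m\ge3$. Let $D$ be the component of
$\R P^2-\R A$ bounded from outside by an oval $O$. Suppose that the complex
orientation of $\dd D$ is induced by an orientation of $D$, and let $a$ be the
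value of $\indx_A$ on the corresponding lift of $D$. If an ellipse in $D$
encloses $L$ ovals, all of them empty, then
$$L\le\frac m2+a-3 .$$
\end{prop}

\begin{rmk}
If $m=2k$ and $O$ is an outermost oval, then $a=1$ and $L\le k-2$, whatever the
rest of the curve is. The proposition also covers odd degrees.
\end{rmk}

\begin{proof}
Let $B$ be the ellipse, oriented opposite to $O$. Let $R$ be the part of
$\bar D$ outside it. Then $u=0$ and $\pi=0$. Inside the ellipse
$\indx=\indx_A-1$, and $\int\indx_A^2d\chi=m^2/4$ by Rokhlin's formula. So
Theorem \ref{local} gives
$\frac{m^2}4+1-2(a-L)\le\frac{(m+2)^2}4-6$.
\end{proof}

Now let $A$ and $B$ be linked curves of degrees $2k>2r$ whose complex
orientations bound oriented surfaces $L_A,L_B\subset\R P^2$. Ellipses and
Harnack curves bound such surfaces. Write $L_A\cap L_B=W_+\sqcup W_-$, where
the two orientations agree on $W_+$ and differ on $W_-$.

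\begin{prop}
If each component of $W_+$ is a disk or an annulus, then
$\chi(W_-)\ge-r(k-3)$, however many crossings there are.
\end{prop}

\begin{rmk}
When $W_+$ consists of disks, \eqref{mikh} gives a bound that is weaker by half
the number of corners of $W_+$.
\end{rmk}

\begin{proof}
Rokhlin's formula gives $\chi(L_A)=k^2$ and $\chi(L_B)=r^2$. Before smoothing,
the closure of $\{|\indx|\ge1\}$ is $L_A\cup L_B$ minus the interior of $W_-$,
and the closure of $\{|\indx|\ge2\}$ is $W_+$. Smoothing a crossing of level
$0$ raises the Euler characteristic of the first set by $1$. Hence
$$\int|\indx|d\chi-d_0=k^2+r^2-2\chi(W_-).$$
Here $\Theta=0$, so by Theorem \ref{cross} this is at most $(k+r)^2-6r$.
\end{proof}

\begin{thebibliography}{IMR}

\bibitem[DK]{DK} A.~Degtyarev, V.~Kharlamov, {\em Topological properties of real
algebraic varieties: du c\^ot\'e de chez Rokhlin}, Russian Math. Surveys
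{\bf 55} (2000), 735--814.

\bibitem[dF]{dF} T.~de Fernex, {\em Negative curves on very general blow-ups of
$\mathbb P^2$}, arXiv:math/0512631.

\bibitem[F]{F} T.~Fiedler, {\em Pencils of lines and the topology of real
algebraic curves}, Math. USSR-Izv. {\bf 21} (1983), 161--170.

\bibitem[H]{H} J.~Harris, {\em On the Severi problem}, Invent. Math. {\bf 84}
(1986), 445--461.

\bibitem[IMR]{IMR} I.~Itenberg, G.~Mikhalkin, J.~Rau, {\em Rational quintics in
the real plane}, arXiv:1509.05228.

\bibitem[IV]{IV} I.~Itenberg, O.~Viro, {\em Patchworking algebraic curves
disproves the Ragsdale conjecture}, Math. Intelligencer {\bf 18} (1996), no.~4,
19--28.

\bibitem[KM]{KM} P.~Kronheimer, T.~Mrowka, {\em The genus of embedded surfaces
in the projective plane}, Math. Res. Lett. {\bf 1} (1994), 797--808.

\bibitem[M1]{M1} G.~Mikhalkin, {\em Adjunction inequality for real algebraic
curves}, Math. Res. Lett. {\bf 4} (1997), 45--52; arXiv:math/9608209.

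\bibitem[M2]{M2} G.~Mikhalkin, {\em Real algebraic curves, the moment map and
amoebas}, Ann. of Math. {\bf 151} (2000), 309--326.

\bibitem[OSh]{OSh} S.~Orevkov, E.~Shustin, {\em Flexible, algebraically
unrealizable curves: rehabilitation of Hilbert--Rohn--Gudkov approach},
J. Reine Angew. Math. {\bf 551} (2002), 145--172.

\bibitem[OS]{OS} P.~Ozsv\'ath, Z.~Szab\'o, {\em The symplectic Thom
conjecture}, Ann. of Math. {\bf 151} (2000), 93--124.

\bibitem[R]{R} V.~Rokhlin, {\em Complex orientations of real algebraic curves},
Funct. Anal. Appl. {\bf 8} (1974), 331--334.

\bibitem[V1]{V1} O.~Viro, {\em Generic immersions of the circle to surfaces and
the complex topology of real algebraic curves}, Amer. Math. Soc. Transl. (2)
{\bf 173} (1996), 231--252.

\bibitem[V2]{V2} O.~Viro, {\em Patchworking real algebraic varieties},
arXiv:math/0611382.

\bibitem[Z]{Z} O.~Zariski, {\em Dimension-theoretic characterization of maximal
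irreducible algebraic systems of plane nodal curves of a given order $n$ and
with a given number $d$ of nodes}, Amer. J. Math. {\bf 104} (1982), 209--226.

\end{thebibliography}
\end{document}
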